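\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfw}{\mathbf{w}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cx}{C}

\title{A short proof of finite index rigidity\\ for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lazarovich's theorem that the covolume of a group
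acting freely and cocompactly on a one-ended hyperbolic graph is comparable to
the topological complexity of the group. Finite index rigidity of non-elementary
hyperbolic groups follows. The proof is a double count of vertices and
triangles, with weights given explicitly by Gromov products. It uses no
bicombing, no tracks and no minimal map.
\end{abstract}

\section{Introduction}

A group is \emph{finite index rigid} if the index of each of its finite index
subgroups is determined by the isomorphism type of that subgroup. This fails for
$\bbZ^n$. It holds for non-abelian free groups because of the Euler
characteristic, and for closed hyperbolic manifold groups because of the
simplicial volume. Lazarovich found the common generalization of the last two
examples.

\begin{theoremA}[Lazarovich \cite{Laz}]\label{thm:A}
Isomorphic finite index subgroups of a non-elementary hyperbolic group have
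equal indices.
\end{theoremA}

Our aim is to give a simpler proof of this theorem and of the quantitative
result behind it, which we now recall. Write $\Vol(\bar L)$ for the number of
cells of a finite complex $\bar L$, and $\Vol_2(\bar L)$ for the number of those
of dimension at most $2$. For $m\ge2$, the \emph{complexity} $\Cx_{2,m}(G)$ is
the least value of $\Vol_2(\bar L)$ among finite $m$-dimensional simplicial
complexes $\bar L$ with fundamental group $G$ and $(m-1)$-connected universal
cover.

\begin{theoremA}\label{thm:B}
Let $X$ be a locally finite hyperbolic graph on which some group $G_0$ acts
freely and cocompactly. Assume that $X$ is one-ended or, more generally, that
$G_0$ is not virtually free. There is an integer $k$, with
$2\le k\le\dim(\partial X)+1$, such that
\[
\Vol(X/G)\;\asymp_{X,m}\;\Cx_{2,m}(G)
\]
for all $m\ge k$ and all groups $G$ acting freely and cocompactly on $X$.
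\end{theoremA}

The notation $\asymp$ is explained in \S\ref{sec:notation}. The one-ended case,
with $m=\dim(\partial X)+1$, is the main theorem of \cite{Laz}.

The proof in \cite{Laz} builds on work of Rips--Sela \cite{RS} and Delzant
\cite{Del}; see also \cite{Laz21}. It turns Mineyev's bicombing \cite{Min} into
a weighted singular pattern on the $2$-skeleton of $\bar L$. The weight of this
pattern is bounded from above by analysing the tracks of a map of minimal
displacement, and from below by a quasi-surjectivity theorem proved with
\v{C}ech cohomology. Lazarovich--Rahamim--Sisto \cite{LRS} carry the same scheme
over to relatively hyperbolic groups. Lazarovich--Krishna--Mj
\cite[Remark 7.2]{LKM} give another route to Theorem~\ref{thm:A} for residually
finite, geometrically rigid groups, again through a bicombing, singular patterns
and quasi-surjectivity.

We argue directly with triangles. Let $L$ be the universal cover of $\bar L$,
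and map its vertices to $X$ by \emph{any} equivariant map. Seen from a vertex
$x$ of $X$, each edge of $L$ then has a visual length. If a triangle $\Delta$
has a visually long side, we let $\bfw_x(\Delta)$ be the visual length of its
shortest side; otherwise $\bfw_x(\Delta)=0$. In \S\ref{sec:weights} a geometric
series shows that $\sum_x\bfw_x(\Delta)$ is uniformly bounded above. In
\S\ref{sec:cocycles} we construct a cocycle which vanishes on visually small
simplices and is non-trivial in the compactly supported cohomology of $L$. The
main step, in \S\ref{sec:lower}, is that $\sum_\Delta\bfw_x(\Delta)$ is
uniformly bounded below. If it were small, we could collapse all the shortest
sides at once. Every simplex would become degenerate or stay visually small, and
this would kill the cocycle. Summing in both orders, in \S\ref{sec:main}, gives
\[
\Vol(X/G)\;\ll_X\;\#\{\text{triangles of }\bar L\}.
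\]

Several ingredients have earlier sources. The model for the count is the
Gromov--Thurston bound on volume by the number of simplices \cite{Gro,Thu}. From
\cite{Laz} we take the plan of estimating a total weight from both sides, and
the idea of getting uniform constants from one fixed compactly supported class
\cite[\S7]{Laz}. Lemma~\ref{lem:chain} is Frink's inequality \cite{Fri}. The
cocycles of \S\ref{sec:cocycles} are coarse cocycles in the sense of Roe
\cite{Roe}, and they are built by a radial projection as in Rips's
contractibility argument. The new points are the weights $\bfw_x$ and the
collapsing argument.

For one-ended $X$, the proof assumes only the contractibility of the Rips
complex and textbook algebraic topology and homological algebra. Two further
theorems are quoted, both in Lemma~\ref{lem:degree}. That of Bestvina--Mess
serves only to compare $k$ with $\dim(\partial X)$. That of Dunwoody serves only
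when $X$ has more than one end, a case for which \cite{Laz} derives
Theorem~\ref{thm:A} from work of Sykiotis \cite{Syk}.

For finite index subgroups, Theorem~\ref{thm:B} reads as follows.

\begin{theoremA}\label{thm:C}
If $G$ is hyperbolic and not virtually free, then for some $m\ge2$ all finite
index subgroups $H\le G$ satisfy $[G:H]\asymp_G\Cx_{2,m}(H)$.
\end{theoremA}

\begin{proof}[Theorem~\ref{thm:B} implies Theorem~\ref{thm:C}]
The subgroup $H$ acts freely on the vertices of a fixed Cayley graph of $G$,
with $[G:H]$ orbits.
\end{proof}

\begin{proof}[Theorem~\ref{thm:C} implies Theorem~\ref{thm:A}]
It is enough to find an isomorphism invariant $c$ with $c(G)\ne0$ and
$c(H)=[G:H]\,c(G)$ for all $H\le G$ of finite index. If $G$ is non-elementary
and virtually free, the rational Euler characteristic will do. Otherwise we
stabilize the complexity, as in Reznikov \cite{Rez} and \cite{Laz}:
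\[
c(G)=\inf_{[G:K]<\infty}\frac{\Cx_{2,m}(K)}{[G:K]}.
\]
This is positive and finite by Theorem~\ref{thm:C}. Passing to a finite cover of
$\bar L$ shows that the ratio does not increase when $K$ is replaced by
$K\cap H$. So the infimum may be taken over $K\le H$, and $c(G)=c(H)/[G:H]$.
\end{proof}

\section{Notation and conventions}\label{sec:notation}

\paragraph{Asymptotic notation.}
The expression $M\ll_XN$ means that $M\le CN$ with a constant $C>0$ determined
by $X$, and $M\asymp_XN$ means that $M\ll_XN\ll_XM$. Other subscripts are used
in the same way.

\paragraph{The graph.}
We fix $X$ and $G_0$ as in Theorem~\ref{thm:B}, and write $d$ for the path
metric on the vertex set $X^0$. Actions on $X$ need only be free on vertices,
and $\Vol(X/G)$ counts orbits of cells. Since $X$ has bounded valence,
$\Vol(X/G)\asymp_X|X^0/G|$. The Gromov product
\[
(y\cdot z)_x=\tfrac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)
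\]
is non-negative, and the triangle inequality gives
\begin{equation}\label{eq:product}
d(x,y)-d(y,z)\le(y\cdot z)_x\le d(x,y).
\end{equation}
By hyperbolicity we can fix $\delta>0$ such that, for all $x,y,z,u\in X^0$,
\begin{equation}\label{eq:hyp}
(y\cdot z)_x\ge\min\{(y\cdot u)_x,(u\cdot z)_x\}-\delta.
\end{equation}
Written out in distances, this says
\begin{equation}\label{eq:four}
d(x,u)+d(y,z)\le\max\{d(x,y)+d(u,z),\;d(x,z)+d(u,y)\}+2\delta.
\end{equation}

\paragraph{Simplicial complexes.}
For a simplicial complex $L$, we write $L^i$ for its set of unoriented
$i$-simplices, $L^{(i)}$ for its $i$-skeleton, and $C_*(L)$ for its oriented
chain complex. All coefficients are in $\bbQ$. A cochain is an alternating
function on the tuples of vertices that span a simplex. In particular, \emph{a
cochain vanishes on any tuple with a repeated entry}. The coboundary is denoted
by $\bfd$. If $L$ is locally finite, $H_c^*(L)$ is the cohomology of the complex
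of finitely supported cochains.

Let $\Sigma$ be the contractible complex whose simplices are all the non-empty
finite subsets of $X^0$. Every map $L^0\to X^0$ is a simplicial map
$L\to\Sigma$. The Rips complex $R\subseteq\Sigma$ consists of the subsets of
diameter at most $D$. It is contractible for all large $D$
\cite[III.$\Gamma$.3.23]{BH}, and we fix such a $D\ge4\delta$. The complex $R$
is locally finite and finite dimensional. A group acting freely and cocompactly
on $X$ acts on the simplices of $R$ with finite stabilizers and finitely many
orbits.

\section{Weighted triangles}\label{sec:weights}

\begin{definition}
For $x,y,z\in X^0$, the \emph{visual length} of the pair $y,z$ from $x$ is
\[
\rho_x(y,z)=2^{-(y\cdot z)_x/(2\delta)}.
\]
\end{definition}

This number is positive even when $y=z$. If $G$ acts freely on $X$, then
\eqref{eq:product} shows that, for fixed $x,y,z$ and $\varepsilon>0$,
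\begin{equation}\label{eq:proper}
\rho_x(gy,gz)<\varepsilon\quad\text{for all but finitely many }g\in G.
\end{equation}

\begin{lemma}[Frink]\label{lem:chain}
For all $n\ge1$ and $x,y_0,\dots,y_n\in X^0$,
\[
\rho_x(y_0,y_n)\le2\sum_{i=1}^n\rho_x(y_{i-1},y_i).
\]
\end{lemma}

\begin{proof}
We use induction on $n$. Call the sum $S$, and let $j$ be the first index at
which the partial sums exceed $S/2$. The terms with $i<j$ add up to at most
$S/2$, and so do those with $i>j$. By induction, $\rho_x(y_0,y_{j-1})\le S$ if
$j>1$, and $\rho_x(y_j,y_n)\le S$ if $j<n$. Also $\rho_x(y_{j-1},y_j)\le S$.
Thus $y_0$ is joined to $y_n$ by at most three steps, each of visual length at
most $S$. Applying \eqref{eq:hyp} at most twice gives $\rho_x(y_0,y_n)\le2S$.
\end{proof}

The next definition depends on a threshold $\eta\in(0,1)$, which will be chosen
in Proposition~\ref{prop:cocycle} in terms of $X$ alone.

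\begin{definition}\label{def:weight}
A triple $T=(a,b,c)$ of vertices of $X$, not necessarily distinct, is
\emph{visible} from $x\in X^0$ if one of the numbers $\rho_x(a,b)$,
$\rho_x(b,c)$, $\rho_x(a,c)$ is at least $\eta$. In that case its \emph{weight}
$\bfw_x(T)$ is the smallest of the three numbers. Otherwise $\bfw_x(T)=0$.
\end{definition}

\begin{lemma}\label{lem:upper}
There is $W=W(X,\eta)$ such that $\sum_{x\in X^0}\bfw_x(T)\le W$ for every
triple $T$.
\end{lemma}

\begin{proof}
Let $T=(a,b,c)$ and $r=2\delta\log_2(1/\eta)$. By symmetry it suffices to bound
the sum over
\[
A=\{x:\rho_x(a,b)\ge\eta\}=\{x:d(x,a)+d(x,b)\le d(a,b)+2r\}.
\]
Consider the integer
\[
t(x)=2(a\cdot c)_x-2(b\cdot c)_x=d(x,a)-d(x,b)+d(b,c)-d(a,c).
\]
One of $(a\cdot c)_x$, $(b\cdot c)_x$ is at least $|t(x)|/2$, so
$\bfw_x(T)\le2^{-|t(x)|/(4\delta)}$.

Suppose that $x,u\in A$ and $t(x)=t(u)$. The numbers $d(x,a)+d(u,b)$ and
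$d(x,b)+d(u,a)$ are then equal, and their sum is at most $2d(a,b)+4r$. Hence
$d(x,u)\le2r+2\delta$ by \eqref{eq:four}. If $N$ bounds the number of vertices
in a ball of this radius, then $t$ is at most $N$-to-one on $A$, and
\[
\sum_{x\in A}\bfw_x(T)\le N\sum_{j\in\bbZ}2^{-|j|/(4\delta)}.\qedhere
\]
\end{proof}

\section{Visual cocycles}\label{sec:cocycles}

We begin with a standard fact, which supplies the integer $k$ of
Theorem~\ref{thm:B}. If $G$ acts freely and cocompactly on $X$, each $C_i(R)$ is
a finite direct sum of modules induced from one-dimensional rational
representations of finite subgroups. So $C_*(R)$ is a finite resolution of
$\bbQ$ by finitely generated projective $\bbQ G$-modules.

\begin{lemma}\label{lem:degree}
There is $k$ with $2\le k\le\dim(\partial X)+1$ and $H^k_c(R)\ne0$.
\end{lemma}

\begin{proof}
The resolution above gives $H_c^*(R)=H^*(G_0;\bbQ G_0)$; see
\cite[VIII.7]{Bro}. Let $k$ be the rational cohomological dimension of $G_0$,
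that is, the largest degree in which the functor $H^k(G_0;-)$ on
$\bbQ G_0$-modules is non-zero. This functor is right exact and commutes with
direct sums, so it cannot vanish on $\bbQ G_0$. Thus $H^k_c(R)\ne0$.

Suppose that $X$ is one-ended. Then $H^0_c(R)=0$ since $R$ is infinite and
connected. A finitely supported $1$-cocycle on $R$ is the coboundary of a
function on $X^0$. By one-endedness this function is constant outside a finite
set, and we may subtract the constant. Hence $H^1_c(R)=0$, and $k\ge2$. In the
general case $k\ge2$ by Dunwoody's theorem \cite{Dun} that a finitely generated
group of rational cohomological dimension at most $1$ is virtually free.

Finally, Bestvina and Mess \cite[Corollary 1.3]{BM} proved that, for hyperbolic
$G_0$, the group $H^k(G_0;\bbQ G_0)$ is isomorphic to the reduced \v{C}ech
cohomology $\check H^{k-1}(\partial G_0;\bbQ)$. The latter vanishes if $k-1$
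exceeds the dimension of $\partial G_0=\partial X$.
\end{proof}

We fix this $k$. To extend a $k$-cocycle from $R$ to $\Sigma$ we use a radial
projection. Given $x\in X^0$ and $n\in\bbN$, write $|y|=d(x,y)$, and call $y$
\emph{far} if $|y|>n+2\delta$. For far $y$, let $p(y)$ be the vertex at distance
$n$ from $x$ on a chosen geodesic from $x$ to $y$. For all other $y$, let
$p(y)=y$.

\begin{lemma}\label{lem:projection}
For all $y,z\in X^0$:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $d(p(y),p(z))\le\max\{4\delta,d(y,z)\}$;
\item\label{P2} if $(y\cdot z)_x>n+2\delta$, then $y,z$ are far and
$d(p(y),p(z))\le4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A far vertex $z$ satisfies $(z\cdot p(z))_x=n$. If both $y$ and $z$ are far, two
applications of \eqref{eq:hyp} give
$(p(y)\cdot p(z))_x\ge\min\{n,(y\cdot z)_x\}-2\delta$, that is,
\[
d(p(y),p(z))\le4\delta+\max\{0,\;2n-2(y\cdot z)_x\}.
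\]
Together with \eqref{eq:product}, this proves \ref{P2}. It also proves \ref{P1}
in this case, since $2n-2(y\cdot z)_x=d(y,z)+2n-|y|-|z|\le d(y,z)-4\delta$.

If only one of them, say $z$, is far, then
$(y\cdot p(z))_x\ge\min\{n,(y\cdot z)_x\}-\delta$, and so
\[
d(y,p(z))\le2\delta+\max\{|y|-n,\;d(y,z)+n-|z|\}\le\max\{4\delta,d(y,z)\}.
\]
If neither is far, \ref{P1} is trivial.
\end{proof}

\begin{proposition}\label{prop:cocycle}
There is $\eta=\eta(X)\in(0,1)$ with the following property. For every
$x\in X^0$ there is a $(k-1)$-cochain $\beta$ on $\Sigma$ whose coboundary
$\omega=\bfd\beta$ satisfies:
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} $\omega(y_0,\dots,y_k)=0$ whenever $\rho_x(y_i,y_j)<6\eta$ for
all $i\ne j$;
\item\label{V2} $\omega|_R$ is finitely supported and is non-zero in $H_c^k(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a finitely supported cocycle that is non-zero in $H^k_c(R)$. Since $G_0$ is
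cocompact, there is $n=n(X)$ such that, for each $x$, some $G_0$-translate
$\alpha$ of this cocycle vanishes on all simplices having a vertex at distance
at least $n$ from $x$. Define $\eta$ by $6\eta=2^{-(n+2\delta)/(2\delta)}$.

As $R$ is contractible, $\alpha=\bfd\beta_0$ for a cochain $\beta_0$ on $R$,
necessarily of infinite support. Extend $\beta_0$ by zero to $\Sigma$, and put
$\beta=p^*\beta_0$, where $p$ is the projection associated with $x$ and $n$.
Then $\omega(\sigma)=\alpha(p(\sigma))$ for every $(k+1)$-tuple $\sigma$ whose
image $p(\sigma)$ spans a simplex of $R$.

Let $\sigma$ be as in \ref{V1}. By \ref{P2}, $p(\sigma)$ spans a simplex of $R$
whose vertices are at distance $n$ from $x$. So $\omega(\sigma)=0$.

Now let $\sigma$ span a simplex of $R$. By \ref{P1}, so does $p(\sigma)$. If
$\sigma$ has no far vertex, then $p(\sigma)=\sigma$. If it has one, then
$\alpha$ vanishes on both $\sigma$ and $p(\sigma)$. Hence $\omega|_R=\alpha$,
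which gives \ref{V2}.
\end{proof}

We fix this $\eta$ from now on, and call $\omega$ a \emph{visual cocycle at
$x$}. The usual comparison of resolutions transfers \ref{V2} to other complexes.

\begin{lemma}\label{lem:nonzero}
Let $G$ act freely and cocompactly on $X$ and on a $(k-1)$-connected simplicial
complex $L$. Let $\Phi:L^0\to X^0$ be equivariant, and let $\omega$ be a visual
cocycle. Then $\Phi^*\omega$ is not the coboundary of a finitely supported
cochain on $L$.
\end{lemma}

\begin{proof}
The modules $C_i(R)$ are projective, and the reduced homology of $L$ vanishes in
degrees below $k$. So there is an equivariant, augmentation preserving chain map
$f:C_i(R)\to C_i(L)$, defined for $i\le k$. Let $\iota:C_*(R)\to C_*(\Sigma)$ be
the inclusion. Since $\Sigma$ is acyclic, there are likewise equivariant maps
$h:C_i(R)\to C_{i+1}(\Sigma)$, for $i\le k$, with
\[
\iota-\Phi_*f=\partial h+h\partial
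\]
(see \cite[I.7.4]{Bro}). Suppose that $\Phi^*\omega=\bfd\gamma$ with $\gamma$
finitely supported. Applying the cocycle $\omega$ to the identity above yields
\[
\omega|_R=\bfd(\gamma\circ f+\omega\circ h).
\]
Let $\tau$ be an oriented $(k-1)$-simplex of $R$. The chains $f(\tau)$ and
$h(\tau)$ are finite. Thus for all but finitely many $g\in G$ we have
$\gamma(f(g\tau))=\gamma(gf(\tau))=0$, by freeness of the action on $L$, and
$\omega(h(g\tau))=\omega(gh(\tau))=0$, by \eqref{eq:proper} and \ref{V1}. As $R$
has finitely many orbits of simplices, $\gamma\circ f+\omega\circ h$ is finitely
supported. This contradicts \ref{V2}.
\end{proof}

\section{Bounding the weight at a vertex}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $G$, $L$ and $\Phi$ be as in Lemma~\ref{lem:nonzero}. For every $x\in X^0$,
\[
\sum_{\Delta\in L^2}\bfw_x(\Phi(\Delta))\ge\eta.
\]
\end{proposition}

\begin{proof}
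Suppose that the sum is less than $\eta$. Give each edge $uv$ of $L$ the length
$\rho_x(\Phi(u),\Phi(v))$, and call a triangle $\Delta$ visible if
$\Phi(\Delta)$ is visible from $x$. By \eqref{eq:proper} and cocompactness, only
finitely many triangles are visible. Choose a shortest side in each of them. The
chosen edges form a finite graph $F\subseteq L$ of total length less than
$\eta$.

Pick a root in each component of $F$. For a vertex $v$ of $F$, let $\hat v$ be
the root of its component, and for any other vertex of $L$ let $\hat v=v$.
Define
\[
\Psi:L^0\to X^0,\qquad\Psi(v)=\Phi(\hat v).
\]
This map need not be equivariant. Let $\omega=\bfd\beta$ be a visual cocycle at
$x$. We claim that $\Psi^*\omega$ vanishes on every $k$-simplex $\sigma$ of $L$.

\textbf{Case 1.} Some triangle of $\sigma$ is visible. Then $\sigma$ has an edge
in $F$, and $\Psi$ identifies the endpoints of this edge. The tuple
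$\Psi(\sigma)$ has a repeated entry, so $\omega(\Psi(\sigma))=0$.

\textbf{Case 2.} No triangle of $\sigma$ is visible. Since $k\ge2$, each edge
$uv$ of $\sigma$ lies in a triangle of $\sigma$, and therefore has length less
than $\eta$. Join $\hat u$ to $u$ and $v$ to $\hat v$ by simple paths in $F$,
using trivial paths for vertices outside $F$. Together with $uv$ they form a
path of length less than $3\eta$. By Lemma~\ref{lem:chain},
$\rho_x(\Psi(u),\Psi(v))<6\eta$. So $\omega(\Psi(\sigma))=0$ by \ref{V1}.

This proves the claim, and consequently
\[
\Phi^*\omega=\Phi^*\omega-\Psi^*\omega=\bfd(\Phi^*\beta-\Psi^*\beta).
\]
The maps $\Phi$ and $\Psi$ agree outside the finite graph $F$, and $L$ is
locally finite. Hence $\Phi^*\beta-\Psi^*\beta$ is finitely supported, contrary
to Lemma~\ref{lem:nonzero}.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
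Let $k$ be given by Lemma~\ref{lem:degree}, let $m\ge k$, and let $G$ act freely
and cocompactly on $X$.

\medskip\noindent\textbf{Complexity $\ll_{X,m}$ volume.}
To allow for torsion we use a join construction, as in \cite{BM,Laz}. Let $Z$
have vertex set $X^0\times\{0,\dots,m\}$. A set of vertices is a simplex if its
second coordinates are distinct and its first coordinates span a simplex of $R$.
Then $Z$ is $m$-dimensional, and there is a simplicial projection $\pi:Z\to R$.

The preimage of a closed simplex $\tau$ of $R$ is a join of $m+1$ non-empty
discrete sets, so it is $(m-1)$-connected. By induction over skeleta, we can
therefore build a map $s:R^{(m)}\to Z$ with $s(\tau)\subseteq\pi^{-1}(\tau)$ for
all $\tau$. In the same way we build a homotopy from the inclusion
$Z^{(m-1)}\to Z$ to $s\pi|_{Z^{(m-1)}}$ that moves each simplex $\sigma$ within
$\pi^{-1}(\pi(\sigma))$. The map $s\pi|_{Z^{(m-1)}}$ factors through the
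inclusion $R^{(m-1)}\to R^{(m)}$, which is null-homotopic. Hence $Z$ is
$(m-1)$-connected.

The group $G$ acts freely on the vertices of $Z$ and preserves second
coordinates. So it acts freely on $Z$, and each closed simplex embeds in $Z/G$.
The barycentric subdivision of $Z/G$ is thus a simplicial complex with
fundamental group $G$ and universal cover $Z$. The number of simplices at a
vertex of $Z$ is bounded in terms of $X$ and $m$, whence
\[
\Cx_{2,m}(G)\ll_{X,m}|X^0/G|\le\Vol(X/G).
\]

\medskip\noindent\textbf{Volume $\ll_X$ complexity.}
Let $\bar L$ realize $\Cx_{2,m}(G)$. Its universal cover $L$ is
$(k-1)$-connected. Since $G$ acts freely on $L$, there is an equivariant map
$\Phi:L^0\to X^0$. Let $P\subseteq X^0$ and $Q\subseteq L^2$ be sets of orbit
representatives. Both actions are free and $\bfw_x(gT)=\bfw_{g^{-1}x}(T)$, so
Proposition~\ref{prop:lower} and Lemma~\ref{lem:upper} give
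\[
\eta\,|P|\le\sum_{x\in P}\sum_{\Delta\in Q}\sum_{g\in G}\bfw_x(g\Phi(\Delta))
=\sum_{\Delta\in Q}\sum_{y\in X^0}\bfw_y(\Phi(\Delta))\le W\,|Q|.
\]
The constants $\eta$ and $W$ depend only on $X$. Therefore
\[
\Vol(X/G)\ll_X|P|\ll_X|Q|\le\Cx_{2,m}(G).\qedhere
\]
\end{proof}

\begin{remark}
After Lemma~\ref{lem:degree}, we used only that $k\ge2$ and $H^k_c(R)\ne0$. So
in Theorem~\ref{thm:B} one may take any $k\ge2$ with
$\check H^{k-1}(\partial X;\bbQ)\ne0$. In particular $m=2$ is allowed whenever
$\check H^1(\partial X;\bbQ)\ne0$, regardless of the dimension of $\partial X$.
\end{remark}

\end{document}
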